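# The Quadratic Barrier for Betweenness Centrality in Planar Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

The *betweenness centrality* of a vertex adds up, over all pairs of other vertices, the fraction of their shortest paths that visit it. On planar graphs with $n$ vertices, Brandes' algorithm computes it with $O(n^2)$ arithmetic operations. For diameter and closeness centrality, planarity permits truly subquadratic algorithms, and the known quadratic lower bounds for betweenness use non-planar graphs. This leaves open whether planarity helps for betweenness.

We show that it does not, unless the Orthogonal Vectors Hypothesis fails. The lower bound holds for a single vertex of an unweighted planar graph with maximum degree three and polylogarithmic diameter, even if only $\log^6 n$ bits of precision are required. It also holds for finding a most central vertex in a planar graph of bounded degree. For the CONGEST model, the same construction gives an unconditional lower bound of $n/\operatorname{polylog} n$ rounds. Finally, we prove a converse: on planar graphs of small diameter, betweenness has a truly subquadratic algorithm if and only if counting pairs of Boolean vectors by their inner product has one.

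## 1 Introduction

Betweenness centrality [17] is a standard tool for finding the important vertices of a network. Many networks to which it is applied, such as street and rail networks, are planar or nearly so. Nevertheless, the best worst-case bound known for computing it exactly on planar graphs is that of Brandes' algorithm [8], which makes one search from every vertex and uses $O(n^2)$ arithmetic operations.

For other parameters based on shortest paths, planarity makes a large difference. Diameter and closeness centrality are believed to need quadratic time on sparse graphs, but Cabello [10] computed them in $\tilde O(n^{11/6})$ time on planar graphs. Betweenness differs from these parameters in that it depends on the *numbers* of shortest paths and divides by them. We show that this difference suffices to restore the quadratic barrier.

**Related work.** Quadratic conditional lower bounds for betweenness in sparse graphs are due to Borassi et al. [7] and Abboud et al. [2]. Dahlgaard and Evald [14] extended them to unweighted graphs of maximum degree three, and Coudert et al. [13] to graphs of logarithmic clique-width. These reductions embed an arbitrary incidence structure in the graph, so their instances are not planar. Faster algorithms are known for small feedback edge number [5] and small split-width [13], neither of which is bounded on planar graphs.

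For planar graphs, Gawrychowski et al. [18] improved Cabello's bound for the diameter to $\tilde O(n^{5/3})$. Bezáková and Searns [6] gave an oracle that counts shortest paths with $O(\sqrt n)$ operations per query. To our knowledge, neither a subquadratic exact algorithm nor a superlinear lower bound was known for planar betweenness.

Lower bounds for natural polynomial-time problems on static planar graphs are rare. The first ones are due to Abboud, Cohen-Addad, and Klein [1] and concern sparsest cuts and closest pairs of vertex sets. Their bound for sparsest cuts assumes the $(\min,+)$-convolution conjecture, which fell together with the APSP and 3SUM conjectures [4]. Refutations of the (Strong) Exponential Time Hypothesis have also been announced. The Orthogonal Vectors (OV) Hypothesis remains open; see Chukhin [12] for an account.

In the distributed CONGEST model, betweenness in unweighted graphs can be computed in $O(n)$ rounds if each message may carry one number [19, 23]. On planar graphs of hop diameter $D$, the unweighted diameter needs only $(D\log n)^{O(1)}$ rounds [20], whereas the weighted diameter needs $\Omega(n/\log n)$ rounds [1].

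**Our contributions.** Table 1 lists our lower bounds. They hold for undirected, unweighted planar graphs of diameter at most $\log^6 n$, and hence of polylogarithmic treewidth. They allow additive error $2^{-\log^6 n}$, so they are not caused by the length of the exact rational output. In particular, they apply to exact algorithms.

| Task | Maximum degree | Lower bound | Assumption |
|---|---|---|---|
| Betweenness of one vertex (Theorem 4.5) | 3 | $n^{2-o(1)}$ time | OV |
| Most central vertex (Theorem 4.6) | 9 | $n^{2-o(1)}$ time | OV |
| Betweenness of one vertex in CONGEST (Theorem 4.7) | 3 | $\Omega(n/\log^8 n)$ rounds | none |

*Table 1: Lower bounds for planar graphs with $n$ vertices. The two time bounds are matched by Brandes' algorithm.*

We reduce from a counting problem that is at least as hard as OV. We also give a reduction in the opposite direction (Corollary 5.5). Thus, for planar graphs of small diameter, the hardness of this counting problem is both sufficient and necessary for the lower bound.

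Our starting point is an idea of Buß, Molter, Niedermeier, and Rymar [9], who proved that foremost and fastest temporal betweenness are #P-hard. Next to a graph with $p$ paths between two terminals, they place one equally good route through a new vertex. The betweenness of this vertex is then proportional to $1/(p+1)$ and reveals $p$. We use such a *bypass* for $N^2$ terminal pairs at once and give it a large multiplicity $W$. The new vertex then reveals
$$\sum_{s,t}\frac{W}{W+p_{st}},$$
where $p_{st}$ counts the competing paths from $s$ to $t$.

We would like $p_{st}$ to be the inner product of two given vectors. Planarity forbids this, because the matrix of path counts of a planar network has no negative minor [21]. We can, however, make $p_{st}$ *congruent* to the inner product modulo a power of two. Reciprocals do not respect congruences, but polynomials do. For large $W$, the digits of the sum above encode the power sums $\sum_{s,t}p_{st}^j$, and these determine how often each inner product occurs.

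Several other ingredients are borrowed. Crossing two wires by three additions is classical [22], and replacing $-1$ by a large residue goes back to Valiant [25]. Dahlgaard and Evald [14] attach leaves and compare centralities in order to isolate selected vertex pairs. Extracting inner-product information from precise sums over all pairs is familiar from lower bounds for kernel methods [3]. Our encoding of integers by Boolean vectors in Section 5 is in the spirit of Chen and Williams [11].

**Organization of the paper.** Section 2 defines the problems and the networks that we work with. Section 3 realizes inner products as path counts modulo a power of two. Section 4 proves the lower bounds, Section 5 gives the converse reduction, and Section 6 lists open questions.

## 2 Preliminaries & Basic Observations

Logarithms are binary, and running times refer to the word RAM with words of logarithmic length. All reductions are deterministic. By standard amplification, they also apply to randomized algorithms with bounded error.

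### 2.1 Betweenness Centrality

Input graphs are simple, connected, undirected, and unweighted. Let $\sigma_{st}$ be the number of shortest paths from $s$ to $t$, and let $\delta_{st}(v)$ be the fraction of them that visit $v$. The *betweenness centrality* of $v$ is
$$C_B(v):=\sum_{s\ne v\ne t}\delta_{st}(v),$$
where the sum is over ordered pairs. We study two problems.

> **Betweenness**
> **Input:** A graph $G$, a vertex $v$, and a positive integer $L$.
> **Task:** Compute $C_B(v)$ with additive error at most $2^{-L}$.

> **Most Central Vertex**
> **Input:** A graph $G$ and a positive integer $L$.
> **Task:** Find a vertex whose betweenness is within $2^{-L}$ of the maximum.

Brandes' algorithm only adds, multiplies, and divides nonnegative numbers. With floating-point numbers of $O(L+\log n)$ bits, it therefore solves both problems on planar graphs in $n^2(L+\log n)^{O(1)}$ time.

### 2.2 Inner Products

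Our reductions start from the following problem.

> **Inner Product Histogram**
> **Input:** Vectors $a_1,\dots,a_N,b_1,\dots,b_N\in\{0,1\}^d$.
> **Task:** For each $i\in\{0,\dots,d\}$, compute the number $c_i$ of pairs $(s,t)$ with $\langle a_s,b_t\rangle=i$.

The OV problem asks only whether $c_0>0$.

**Hypothesis 2.1 (OV Hypothesis, see [26, 12]).** For every $\varepsilon>0$ there is a constant $c$ such that OV in dimension $d=\lceil c\log N\rceil$ cannot be solved in $O(N^{2-\varepsilon})$ time.

Adding zero coordinates does not change the histogram, and adding zero vectors changes only $c_0$, by a known amount. In Sections 3 and 4 we therefore assume that $N\ge2$ and $d\ge 2$ are powers of two.

### 2.3 Networks

**Definition 2.2 (Network).** A *network* of depth $h$ is a graph with integer edge weights, possibly zero, whose vertices are partitioned into linearly ordered layers $V_0,\dots,V_h$ such that:

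1. every edge joins two consecutive layers;
2. there are no edges $xy$ and $x'y'$ with $x,x'\in V_i$, $y,y'\in V_{i+1}$, $x<x'$, and $y>y'$;
3. every vertex has at most two neighbors in the next layer, and every vertex outside $V_0$ has one or two neighbors in the previous layer.

The vertices of $V_0$ are the *sources*, and those of $V_h$ are the *targets*. A path is *ascending* if each of its steps leads to the next layer. Its weight is the product of its edge weights. The *transfer matrix* has as its $(s,t)$-entry the total weight of the ascending paths from source $s$ to target $t$. A network is *plain* if all weights are one, in which case the transfer matrix counts paths.

A *stage* is a network of depth one. We specify a stage by its transfer matrix, which acts on row vectors. Unless stated otherwise, its edges are the nonzero entries. We often use identity stages, the *fork* $(1\;\;1)$, and the *join* $(1\;\;1)^{\mathsf T}$. The following facts are immediate from the definition.

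**Observation 2.3.** Identifying the targets of one network, in order, with the sources of another gives a network and multiplies the transfer matrices. Placing networks of equal depth side by side gives a network with a block-diagonal transfer matrix. Every network can be drawn without crossings in a rectangle, with the sources in order on the bottom side, the targets in order on the top side, and everything else in the interior.

## 3 Counting Paths in Planar Networks

In this section, we construct a plain network whose path counts are congruent to prescribed inner products. We first allow negative weights and then remove them.

**Lemma 3.1 (Signed Network).** Given an instance of Inner Product Histogram, one can construct a network with transfer matrix $(\langle a_s,b_t\rangle)_{s,t}$, weights in $\{-1,0,1\}$, depth $h_0=O(d\log N)$, and at most $Nd$ vertices per layer. Its underlying graph depends only on $N$ and $d$. Its middle layer has $d$ vertices. The weights below this layer depend only on the $a_s$, and those above it only on the $b_t$.

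*Proof.* We construct a lower half whose transfer matrix is the $N\times d$ matrix with rows $a_1,\dots,a_N$.

First, $\log d$ stages of forks connect each source $s$ to its own block of $d$ consecutive vertices. The next stage continues the $j$-th vertex of this block by a single edge of weight $a_s[j]$. We keep this edge even if its weight is zero.

It remains to add up the $N$ blocks coordinate by coordinate. We do so in $\log N$ phases. Each phase groups the blocks into consecutive pairs and applies to every pair the map
$$(x_1,\dots,x_d,y_1,\dots,y_d)\mapsto(x_1+y_1,\dots,x_d+y_d).$$
For this it suffices to reach the order $x_1,y_1,\dots,x_d,y_d$ and then apply one stage of joins.

We reach this order in $d-1$ rounds. In round $r$, we exchange $x_i$ and $y_j$ whenever $i-j=d-r$. By induction, before round $r$ the entry $x_i$ precedes $y_j$ if and only if $i-j\le d-r$. Hence the exchanged pairs are adjacent and disjoint, and the last round produces the desired order.

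An exchange of adjacent entries takes three stages, since
$$\begin{pmatrix}1&0\\1&1\end{pmatrix}\begin{pmatrix}1&1\\0&-1\end{pmatrix}\begin{pmatrix}1&0\\-1&1\end{pmatrix}=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Each factor is triangular and therefore has no crossing edges. The other entries pass through identity stages. The lower half thus has depth $\log d+1+(3d-2)\log N$.

In each stage used, every vertex of either layer is incident with one or two edges. Hence reversing the order of the layers again gives a network, with the transposed transfer matrix. As the upper half, we take the reversed network for the vectors $b_t$. The product of the two transfer matrices has entries $\langle a_s,b_t\rangle$. ∎

Next, we simulate a positive weight by a small plain network.

**Lemma 3.2 (Weight Gadget).** Let $\ell\ge0$ and $2^\ell\le w<2^{\ell+1}$ be integers. There is a plain network $\Gamma(w)$ with one source, one target, and exactly $w$ ascending paths between them. It has depth $3\ell+3$ and at most three vertices per layer. Its source and target have degree one, and its vertex set depends only on $\ell$.

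*Proof.* Start with the stages $(1)$ and $(1\;\;1)$, which produce the vector $(1,1)$. For each binary digit $z$ of $w$ after the leading one, in order of decreasing significance, append the stages
$$\begin{pmatrix}1&0&0\\0&1&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\0&1\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&z\\0&1\end{pmatrix}.$$
Together they map $(1,r)$ to $(1,2r+z)$. After the last digit, the vector is $(1,w)$. The final stage $(0\;\;1)^{\mathsf T}$ selects $w$. All these stages satisfy Definition 2.2. ∎

Combining the two lemmas gives the network that we need.

**Proposition 3.3.** Let $q=2^\ell$ with $\ell\ge1$. Given an instance of Inner Product Histogram, one can construct a plain network $H$ of depth $O(h_0\ell)$, with $O(Nd)$ vertices per layer, whose transfer matrix $(p_{st})$ satisfies
$$p_{st}\equiv\langle a_s,b_t\rangle\pmod q\qquad\text{and}\qquad 0\le p_{st}\le(4q)^{h_0}.$$
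The vertex set of $H$ depends only on $N$, $d$, and $q$. Its middle layer has $d$ vertices. The edges below this layer do not depend on the $b_t$, and those above it do not depend on the $a_s$.

*Proof.* Take the network from Lemma 3.1. Replace the edges of weight $-1$, $0$, and $1$ by copies of $\Gamma(2q-1)$, $\Gamma(q)$, and $\Gamma(q+1)$, respectively. These gadgets have the same depth and the same vertex set. Order each new layer first by the left-to-right order of the replaced edges and then by the order inside the gadgets. This creates no crossings. Since the ends of each gadget have degree one, the degree condition is preserved as well.

Every weight has been replaced by a congruent number of paths, which proves the congruence. The signed network has at most $2^{h_0}$ ascending paths from any source to the targets. Each of them is replaced by fewer than $(2q)^{h_0}$ paths, which proves the upper bound. The remaining claims are inherited from Lemma 3.1. ∎

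## 4 Computationally Hard Planar Betweenness Problems

We now add the bypass and show that the centrality of one of its vertices determines the histogram. We then derive the three lower bounds of Table 1.

### 4.1 Probing a Network

**Definition 4.1 (Probe Graph).** Let $H$ be a plain network with $N$ sources and $N$ targets, where $N\ge1$ is a power of two. Let $W$ be a positive integer. The *bypass* is the plain network consisting of $\log N$ stages of joins, the gadget $\Gamma(W)$, one identity stage, and $\log N$ stages of forks. The target of $\Gamma(W)$ is called the *probe* $v$.

Append identity stages to $H$ or to the bypass until both have the same depth. Then, in both networks, insert an identity stage at every layer, including the first and the last. This splits each vertex in two, and we keep the name $v$ for the lower copy of the probe. The *probe graph* $G(H,W)$ is obtained by identifying corresponding sources and corresponding targets of the two networks.

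For $\alpha,\beta\in\{0,1\}$, the graph $G^{\alpha\beta}(H,W)$ additionally has a new leaf at every source if $\alpha=1$, and a new leaf at every target if $\beta=1$.

```
             +----------- network H: p_st paths -----------+
 sources s --+                                             +-- targets t
             +-- joins --- Gamma(W) --- v --- forks -------+
```
*Figure 1: The probe graph. Both routes have the same length. The bypass contains exactly $W$ ascending paths for every source–target pair.*

**Lemma 4.2.** Let $h=O(\operatorname{depth}(H)+\log W+\log N)$ be the common depth of the two identified networks. Each graph $G^{\alpha\beta}(H,W)$ is planar and connected. It has maximum degree at most three, diameter $O(h)$, and $O(|V(H)|+Nh)$ vertices. The probe has degree two.

*Proof.* Draw the two networks in two copies of a rectangle as in Observation 2.3, with sources and targets at the same positions. Gluing the rectangles along their boundaries gives a drawing on the sphere without crossings. Adding leaves preserves planarity.

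After the splitting, every vertex of a network has one edge in an inserted identity stage and at most two other edges. A source or target has one edge in each network and at most one leaf. The probe has one edge in $\Gamma(W)$ and one in an identity stage.

Every network vertex can descend to a source, and every source can ascend to $v$. This proves connectivity and the diameter bound. Finally, every layer of the bypass and every padding layer has $O(N)$ vertices. ∎

Let $(p_{st})$ be the transfer matrix of $H$. We define the *deficit* of the probe as
$$\Delta(H,W):=\sum_{s,t}\frac{p_{st}}{W+p_{st}},$$
where $s$ ranges over the sources and $t$ over the targets.

**Lemma 4.3 (Probe Identity).** Let $C^{\alpha\beta}$ be the betweenness of the probe in $G^{\alpha\beta}(H,W)$. Then
$$C^{11}-C^{10}-C^{01}+C^{00}=2\bigl(N^2-\Delta(H,W)\bigr).$$

*Proof.* Let $s$ be a source and $t$ a target. Every network edge joins consecutive layers, and the bypass contains an ascending path from $s$ to $t$. Hence the shortest paths from $s$ to $t$ are exactly the ascending ones. Each of them stays in one of the two networks. There are $p_{st}$ in $H$, all of which avoid $v$, and $W$ in the bypass, all of which visit $v$. Thus $\delta_{st}(v)=W/(W+p_{st})$.

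A leaf is never an inner vertex of a path. Therefore $\delta_{xy}(v)$ has the same value in all of the four graphs that contain $x$ and $y$. In the alternating sum, the pair $(x,y)$ cancels unless one vertex is the leaf at a source $s$ and the other is the leaf at a target $t$. In that case it contributes $\delta_{st}(v)$. Summing over both orders of each such pair gives
$$2\sum_{s,t}\frac{W}{W+p_{st}}=2\bigl(N^2-\Delta(H,W)\bigr).\qquad∎$$

### 4.2 Betweenness of a Single Vertex

Fix an instance of Inner Product Histogram, and let $h_0$ be the depth from Lemma 3.1. Set
$$q:=2N^2d^d,\qquad P:=(4q)^{h_0},\qquad W:=4N^2P^{d+1},\qquad L:=d\log W+4.$$
The numbers $q$, $P$, and $W$ are powers of two, and $q$ divides $W$. Let $H$ be the network from Proposition 3.3, and write $\Delta:=\Delta(H,W)$. Note that $0\le\Delta\le N^2P/W<1$.

To bound the sizes, let $\kappa:=d+\log N$ and $K:=\kappa^5\log\kappa$. Then $\log q=O(\kappa\log\kappa)$ and $h_0=O(\kappa^2)$. Hence $\log W=O(\kappa^4\log\kappa)$ and $L=O(K)$. By Lemma 4.2, the graphs $G^{\alpha\beta}(H,W)$ have $O(NK)$ vertices and diameter $O(K)$.

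**Lemma 4.4 (Decoding).** Given a number $\tilde\Delta$ with $|\tilde\Delta-\Delta|\le2^{1-L}$, the histogram $c_0,\dots,c_d$ can be computed in $K^{O(1)}$ time.

*Proof.* Let $1\le j\le d$. For every $p\ge0$ we have
$$\frac{p}{W+p}=\sum_{i=1}^{j}(-1)^{i-1}\frac{p^i}{W^i}+(-1)^j\frac{p^{j+1}}{W^j(W+p)}.$$
Substitute $p=p_{st}$, sum over all pairs, and multiply by $W^j$. This shows that $W^j\Delta$ differs from the integer
$$Z_j:=\sum_{i=1}^{j}(-1)^{i-1}W^{j-i}\sum_{s,t}p_{st}^{\,i}$$
by at most $N^2P^{d+1}/W=1/4$. Moreover, $W^j|\tilde\Delta-\Delta|\le1/8$. Hence $Z_j$ is the integer nearest to $W^j\tilde\Delta$.

Since $q$ divides $W$, Proposition 3.3 gives
$$(-1)^{j-1}Z_j\equiv\sum_{s,t}p_{st}^{\,j}\equiv\sum_{s,t}\langle a_s,b_t\rangle^j=\sum_{i=0}^d c_i\,i^j\pmod q.$$
The right-hand side lies between $0$ and $N^2d^d<q$, so its residue determines it. Together with $\sum_i c_i=N^2$, we obtain a Vandermonde system for $c_0,\dots,c_d$ with the distinct nodes $0,\dots,d$. Solving it yields the histogram. ∎

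This gives our main result.

**Theorem 4.5.** Inner Product Histogram reduces in $NK^{O(1)}$ time to four instances of Betweenness with $L=O(K)$, on planar graphs with maximum degree three, $O(NK)$ vertices, and diameter $O(K)$.

Consequently, under the OV Hypothesis, there is no $\varepsilon>0$ for which Betweenness with $L=\lceil\log^6n\rceil$ can be solved in $O(n^{2-\varepsilon})$ time on planar graphs of maximum degree three and diameter at most $\log^6n$.

*Proof.* Compute the betweenness of the probe in the four graphs $G^{\alpha\beta}(H,W)$, each with error at most $2^{-L}$. Lemma 4.3 yields $\Delta$ with error at most $2^{1-L}$, and Lemma 4.4 yields the histogram.

For the second claim, we may assume $\varepsilon<1$. Let $c$ be any constant, and consider OV in dimension $\lceil c\log N\rceil$. Since $n\ge N$, we have
$$K=O(\log^5N\log\log N)=o(\log^6n).$$
For large $N$, the four instances therefore obey the stated bounds on precision and diameter. The assumed algorithm would solve OV in $N^{2-\varepsilon}\operatorname{polylog}N=O(N^{2-\varepsilon/2})$ time for every $c$. This contradicts Hypothesis 2.1. ∎

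### 4.3 Finding a Most Central Vertex

Centralities are often used only to rank vertices. We show that even the top of the ranking is hard to find.

**Theorem 4.6.** Inner Product Histogram reduces in $NK^{O(1)}$ time to $O(K)$ adaptive calls to Most Central Vertex with $L=O(K)$, on planar graphs with maximum degree nine, $O(NK)$ vertices, and diameter $O(K)$.

Consequently, under the OV Hypothesis, there is no $\varepsilon>0$ for which Most Central Vertex with $L=\lceil\log^6n\rceil$ can be solved in $O(n^{2-\varepsilon})$ time on planar graphs of maximum degree nine and diameter at most $\log^6n$.

*Proof.* We construct a graph that compares $\Delta$ with a threshold $\theta=k/2^L$, where $k$ is an integer with $0<k<2^L$. Let
$$X^{\alpha\beta}:=G^{\alpha\beta}(H,W),\qquad Y^{\alpha\beta}:=G^{\alpha\beta}\bigl(\Gamma(k),\,2^L-k\bigr).$$
The second probe graph has one source, one target, and deficit $\theta$.

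Identify the probes of $X^{11},X^{00},Y^{10},Y^{01}$ into one vertex $u$. Identify the probes of $X^{10},X^{01},Y^{11},Y^{00}$ into one vertex $u'$. Add the edge $uu'$. The resulting graph is planar, since it consists of planar graphs glued at cut vertices. The bounds on its degree, size, and diameter follow from Lemma 4.2.

We call each of the eight graphs, without its probe, a *branch*. Let $m:=|V(X^{00})|-1$ and $m':=|V(Y^{00})|-1$. The branch sizes are
$$m+2N,\;\; m,\;\; m'+1,\;\; m'+1\quad\text{at }u,\qquad\qquad m+N,\;\; m+N,\;\; m'+2,\;\; m'\quad\text{at }u'.$$
Both lists have the sum $M:=2m+2N+2m'+2$, so the graph has $n=2M+2$ vertices.

The vertices other than $u$ fall into five parts: the four branches at $u$, and the $M+1$ vertices on the side of $u'$. Each pair from different parts contributes one to $C_B(u)$. The pairs inside a branch contribute the betweenness of its probe, and the pairs inside the fifth part contribute nothing. Therefore $C_B(u)$ equals the sum of the four probe centralities, plus $(2M+1)^2-(M+1)^2$, minus the sum of the squared branch sizes. The same holds for $u'$. By Lemma 4.3,
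$$\begin{aligned}C_B(u)-C_B(u')={}&2(N^2-\Delta)-2(1-\theta)\\&-\bigl[(m+2N)^2+m^2-2(m+N)^2\bigr]+\bigl[(m'+2)^2+m'^2-2(m'+1)^2\bigr].\end{aligned}$$
The two brackets equal $2N^2$ and $2$. Hence
$$C_B(u)-C_B(u')=2(\theta-\Delta).\tag{1}$$

Next, we show that no other vertex is a valid answer. Both $u$ and $u'$ have betweenness at least $2M(M+1)=n^2/2-n$. We have $m\ge12N$, because each of the $2N$ gadgets that replace the first stage of the signed network has more than six inner vertices. Thus $n\ge52N$, and every branch has at most $n/4+N\le0.27n$ vertices. A path through a vertex $x$ of a branch has an endpoint in that branch. It follows that
$$C_B(x)\le(1-0.73^2)\,n^2<n^2/2-n-1.$$

An algorithm for Most Central Vertex must therefore return $u$ or $u'$. By (1), the answer $u$ implies $\Delta\le\theta+2^{-L}$, and the answer $u'$ implies $\Delta\ge\theta-2^{-L}$. Binary search, starting from $[0,1]$, thus maintains an interval whose distance from $\Delta$ is at most $2^{-L}$. After $L$ calls, the interval has length $2^{-L}$, and we know $\Delta$ with error at most $2^{1-L}$. Lemma 4.4 yields the histogram.

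The second claim follows as in Theorem 4.5. ∎

### 4.4 Distributed Computation

In the CONGEST model, the vertices have distinct identifiers of $O(\log n)$ bits and initially know $n$ and their incident edges. In each synchronous round, they can send $O(\log n)$ bits over every edge. Our graphs have small cuts, which leads to an unconditional bound.

**Theorem 4.7.** Consider a randomized CONGEST algorithm after which a designated vertex knows its betweenness with error at most $2^{-\log^6n}$, with probability at least $2/3$. For infinitely many $n$, it needs $\Omega(n/\log^8n)$ rounds on planar graphs of maximum degree three and diameter at most $\log^6n$.

*Proof.* In Set Disjointness, Alice holds $x\in\{0,1\}^N$, Bob holds $y\in\{0,1\}^N$, and they must decide whether $x_s=y_s=1$ for some $s$. Every randomized protocol with bounded error needs $\Omega(N)$ bits of communication [24].

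Let $N$ be a power of two. Let $z_s$ consist of the $\log N$ binary digits of $s-1$, followed by their complements. Pad it with zeros to a dimension $d=O(\log N)$ that is a power of two. Set $a_s:=x_sz_s$ and $b_t:=y_tz_t$. Then $\langle a_s,b_t\rangle=\log N$ if and only if $s=t$ and $x_s=y_s=1$. Hence the histogram decides the instance.

Consider any of the graphs $G^{\alpha\beta}(H,W)$. Its vertex set does not depend on $x$ or $y$. Cut it at the identity stage inserted at the middle layer of $H$, and at the edge leaving the probe toward the targets. This cut has $d+1$ edges. By Proposition 3.3, Alice knows all edges on the side of the sources, and Bob knows all edges on the other side. They can therefore simulate one round with $O(\log^2n)$ bits.

The players simulate the algorithm on all four graphs, each a constant number of times, and Alice takes the median output of the probe for each graph. By Lemmas 4.3 and 4.4, she learns the histogram with probability at least $2/3$. Thus one of the graphs requires $\Omega(N/\log^2n)$ rounds. Since $n=O(NK)$ and $K=o(\log^6n)$, the claim follows. ∎

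## 5 A Converse Algorithm and Its Running Time

We now show that a fast algorithm for Inner Product Histogram would give one for planar graphs of small diameter. Throughout this section, assume that Inner Product Histogram can be solved in $N^{2-\varepsilon}d^{O(1)}$ time for some fixed $\varepsilon\in(0,1]$.

### 5.1 Sums of Powers and Reciprocals

**Definition 5.1 (Table).** An *$(r,k)$-table* consists of two sets $S$ and $T$ with at most $r$ elements each. Every $s\in S$ has a number $\alpha_s$ and vectors $a_s,e_s$. Every $t\in T$ has a number $\beta_t$ and vectors $b_t,f_t$. All vectors have $k$ coordinates, $e_s$ and $f_t$ are Boolean, and all other entries and numbers are nonnegative integers below $2^k$. A pair $(s,t)$ is *active* if $\langle e_s,f_t\rangle=0$.

**Lemma 5.2.** Given an $(r,k)$-table and an integer $0\le j\le k$, the sum of $\alpha_s\beta_t\langle a_s,b_t\rangle^j$ over all active pairs can be computed in $r^{2-\varepsilon}(k+\log r)^{O(1)}$ time.

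*Proof.* The sum has $(k+\log r)^{O(1)}$ bits. By the Chinese remainder theorem, it suffices to compute it modulo every prime $\pi$ up to a bound of the same form.

Fix $\pi$. Partition $S$ by $\alpha_s\bmod\pi$ and $T$ by $\beta_t\bmod\pi$, and treat each of the $\pi^2$ pairs of classes separately. We use Boolean vectors with coordinates $(i,x,y)$, where $1\le i\le k$ and $1\le x,y\le\pi$. The vector of $s$ has a one if $x\le(a_s[i]\bmod\pi)$, and the vector of $t$ has a one if $y\le(b_t[i]\bmod\pi)$. Their inner product is less than $k\pi^2$ and congruent to $\langle a_s,b_t\rangle$ modulo $\pi$.

Append $k\pi^2$ copies of $e_s$ and of $f_t$, respectively. Now exactly the active pairs have an inner product below $k\pi^2$. One histogram computation therefore counts the active pairs for each residue of $\langle a_s,b_t\rangle$. These counts determine the required sum modulo $\pi$. ∎

Path counts can vary over an exponential range, on which no polynomial of low degree approximates the reciprocal. We therefore group the pairs by the magnitude of their inner product.

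**Lemma 5.3.** Consider an $(r,k)$-table with $\langle a_s,b_t\rangle>0$ for all active pairs. The sum of $\alpha_s\beta_t/\langle a_s,b_t\rangle$ over all active pairs can be computed with relative error at most $2^{-k}$ in $r^{2-\varepsilon}(k+\log r)^{O(1)}$ time.

*Proof.* Define the *scale* of an active pair as the maximum of $\lfloor\log a_s[i]\rfloor+\lfloor\log b_t[i]\rfloor$ over all $i$ with $a_s[i]b_t[i]>0$. It lies in $\{0,\dots,2k-2\}$.

If the scale is $m$, then $\sigma:=\langle a_s,b_t\rangle$ lies between $2^m$ and $U:=4k\cdot2^m$. The polynomial
$$\frac1U\sum_{j=0}^{4k^2-1}\Bigl(1-\frac\sigma U\Bigr)^j$$
approximates $1/\sigma$ with relative error $(1-\sigma/U)^{4k^2}\le e^{-k}$. Hence it suffices to compute, for every $m$ and every $j<4k^2$, the sum from Lemma 5.2 over the active pairs of scale $m$. By taking differences, it suffices to do so for the pairs of scale at most $m$.

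This is another orthogonality condition. Append coordinates $(i,z)$, with $1\le i\le k$ and $0\le z<k$, to $e_s$ and $f_t$. Give $e_s$ a one if $a_s[i]>0$ and $\lfloor\log a_s[i]\rfloor=z$. Give $f_t$ a one if $b_t[i]>0$ and $\lfloor\log b_t[i]\rfloor>m-z$. An active pair remains active exactly if its scale is at most $m$. We finish by applying Lemma 5.2 with $4k^2$ in place of $k$. ∎

### 5.2 Planar Graphs of Small Diameter

We use two known results.

- A planar graph with $n$ vertices and diameter $D$ has a tree decomposition of width $O(D)$, which can be found in $O(Dn)$ time [15]. As usual, we may assume that the tree has $O(n)$ nodes and maximum degree three.
- For $1\le z\le n$, a tree with $O(n)$ nodes and maximum degree three can be partitioned in linear time into $O(n/z)$ subtrees of at most $z$ nodes, such that at most three edges leave each subtree [16].

**Theorem 5.4.** Under the assumption of this section, Betweenness on planar graphs of diameter $D$ can be solved in $n^{2-\varepsilon/2}(D+L+\log n)^{O(1)}$ time.

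*Proof.* Let $\Lambda:=D+L+\log n$. All path counts below are at most $n^D$ and thus have $\Lambda^{O(1)}$ bits. For $s,t\ne v$, recall that $\delta_{st}(v)=\sigma_{sv}\sigma_{vt}/\sigma_{st}$ if $\operatorname{dist}(s,v)+\operatorname{dist}(v,t)=\operatorname{dist}(s,t)$, and $\delta_{st}(v)=0$ otherwise.

*Decomposition.* Compute a tree decomposition and partition its tree with $z=\lceil\sqrt n\rceil$. For the $i$-th subtree, let $X_i$ be the union of the bags of its nodes that are incident with a leaving edge. Let $T_i$ consist of the other vertices in its bags. Then $|X_i|=O(D)$, and $|T_i|\le r$ for some $r=\Theta(D\sqrt n)$. The sets $T_i$ and the set $Y:=\bigcup_iX_i$ partition the vertices. All neighbors of $T_i$ lie in $T_i\cup X_i$.

Compute distances and path counts from $v$ and from all vertices of $Y$ by breadth-first search. This takes $n^{3/2}\Lambda^{O(1)}$ time and gives $\delta_{st}(v)$ for all pairs with $t\in Y$.

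For $x\in X_i$ and $t\in T_i$, let $\operatorname{dist}'(x,t)$ and $\tau_{xt}$ be the length and the number of shortest paths from $x$ to $t$ in $G[T_i\cup\{x\}]$. If there is no such path of length at most $D$, set them to $\infty$ and $0$. These values are also found by breadth-first search. For $s\notin T_i$, splitting each shortest path at its last vertex outside $T_i$ shows that
$$\operatorname{dist}(s,t)=\min_{x\in X_i}\bigl(\operatorname{dist}(s,x)+\operatorname{dist}'(x,t)\bigr),\qquad\sigma_{st}=\sum_{x\text{ attaining the minimum}}\sigma_{sx}\tau_{xt}.\tag{2}$$
For $s\in T_i$, we must also take the paths inside $G[T_i]$ into account. We find them by a search of depth $D$ from $s$. Hence all pairs inside the sets $T_i$ can be evaluated directly in $n^{3/2}\Lambda^{O(1)}$ total time.

*Remaining pairs.* Fix $i$, and consider the pairs with $s\notin T_i$, $t\in T_i$, and $s,t\ne v$. Group the vertices $s$ by $\operatorname{dist}(s,v)$ and the vertices $t$ by $\operatorname{dist}(v,t)$. For a fixed pair of groups, $g:=\operatorname{dist}(s,v)+\operatorname{dist}(v,t)$ is constant. Put $\alpha_s:=\sigma_{sv}$ and $\beta_t:=\sigma_{vt}$. For coordinates $(x,j)\in X_i\times\{0,\dots,D\}$, define
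$$\begin{aligned}e_s[x,j]&:=[\operatorname{dist}(s,x)=j],&a_s[x,j]&:=\sigma_{sx}\cdot[\operatorname{dist}(s,x)=j],\\f_t[x,j]&:=[\operatorname{dist}'(x,t)<g-j],&b_t[x,j]&:=\tau_{xt}\cdot[\operatorname{dist}'(x,t)=g-j],\end{aligned}$$
where a bracket is one if its condition holds and zero otherwise.

We always have $\operatorname{dist}(s,t)\le g$. By (2), the pair $(s,t)$ is therefore active if and only if $\operatorname{dist}(s,t)=g$. For an active pair, $\langle a_s,b_t\rangle=\sigma_{st}>0$ and $\delta_{st}(v)=\alpha_s\beta_t/\langle a_s,b_t\rangle$. For all other pairs, $\delta_{st}(v)=0$.

Split each group of vertices $s$ into sets of size at most $r$. Over all $i$, this produces $O(nD^2)$ tables with parameters $(r,k)$, where $k=\Lambda^{O(1)}$. We choose $k\ge L+2\log n+1$ and pad the vectors with zeros. Lemma 5.3 evaluates each table in $n^{1-\varepsilon/2}\Lambda^{O(1)}$ time.

Since $C_B(v)\le n^2$, the total error from the tables is at most $2^{-L-1}$. Rounding each summand to $L+O(\log n)$ binary places before adding it contributes at most another $2^{-L-1}$. ∎

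Theorems 4.5 and 5.4 together give an equivalence that needs no hypothesis.

**Corollary 5.5.** The following statements are equivalent.

1. For some $\varepsilon>0$, Inner Product Histogram can be solved in $N^{2-\varepsilon}d^{O(1)}$ time.
2. For some $\varepsilon>0$, Betweenness on planar graphs of diameter $D$ can be solved in $n^{2-\varepsilon}(D+L+\log n)^{O(1)}$ time.
3. Statement 2 holds for planar graphs of maximum degree three.

*Proof.* Statement 1 implies Statement 2 by Theorem 5.4, and Statement 3 is a special case of Statement 2. Given Statement 3 with $\varepsilon\le1$, Theorem 4.5 solves Inner Product Histogram in $N^{2-\varepsilon}(d+\log N)^{O(1)}$ time. Decreasing $\varepsilon$ absorbs the powers of $\log N$. ∎

## 6 Conclusion

Under the OV Hypothesis, Brandes' algorithm is optimal on planar graphs up to subpolynomial factors, even if one only asks for a single centrality or for a most central vertex. This separates betweenness from diameter and closeness. In the CONGEST model, the separation from diameter is unconditional. The reason for the hardness is that planarity restricts the values of path counts but not their residues, and a bypass makes these residues visible.

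Two questions remain. First, our lower bounds need a polylogarithmic number of bits of precision, and we have not tried to optimize the exponent six. They say nothing about constant or inverse-polynomial error. Where does the transition to quadratic time occur? Second, our converse is useful only for small diameter. Would a truly subquadratic algorithm for Inner Product Histogram give one for betweenness on all planar graphs?
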